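\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\dv}{div}

\title[Jumping numbers and ordered tree structures]{Jumping numbers and ordered tree structures in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

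\begin{document}

\begin{abstract}
Hyry and J\"arvilehto gave a criterion for the jumping numbers of an ideal in a two-dimensional regular local ring, and attached to each of them an ordered tree structure on the dual graph. We extend both results to arbitrary ideals on normal complex pairs of any dimension. Every jumping number is computed by a function whose weight function has no local minima except the global ones. This one function orders the dual graphs of all log resolutions. Examples in regular local rings of dimension three show that the ordering need not come from a retraction, and that it need not exist in positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The jumping numbers of an ideal record where its multiplier ideals change. They are defined on a log resolution, and one would like to see them in the way the divisors of the resolution meet. The model result concerns the log canonical threshold of a plane curve. This number is the minimum of a function on the dual graph, and Veys \cite{V1} proved that the function grows strictly away from the vertices where it is minimal. Hyry and J\"arvilehto \cite[Theorem 4.3]{HJ1} found the same structure for every jumping number of a complete ideal of finite colength in a two-dimensional regular local ring. They characterized jumping numbers by numerical data around a connected set of vertices, and extended such data to an ordering of the whole graph. The aim of this article is to do this in all dimensions.

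In dimension two there are by now algorithms for rational singularities \cite{T,AAD}, a closed formula for regular rings \cite{HJ2}, and formulas for the multiplicities of jumping numbers on normal surfaces \cite{KLN}. In higher dimensions, Baumers and Dachs-Cadefau \cite{BD} studied the divisors that contribute a jumping number. Ordered structures beyond dimension two seem to have been known only for the log canonical threshold. They are due to Nicaise and Xu \cite{NX}, who obtained them from the minimal model program and deduced Veys' conjecture on the poles of maximal order of zeta functions.

Let $R$ be the local ring of a point on a normal complex variety, and let $\fa$ be any nonzero proper ideal. For simplicity, assume in this introduction that $R$ is log terminal. Let $\sum d_\nu E_\nu$ be the divisor of $\fa$ on a log resolution and $\sum k_\nu E_\nu$ the relative canonical divisor. The jumping numbers are the numbers
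$$\xi_f=\min_\nu\lambda(f_\nu,\nu),\qquad\text{where}\quad\lambda(a,\nu)=\frac{a+k_\nu+1}{d_\nu},$$
$0\ne f\in R$, and $f_\nu$ is the order of $f$ along $E_\nu$. The vertices attaining the minimum form the support $S_f$. The numbers $\lambda(f_\nu,\nu)$, for all resolutions together, are values of one weight function $\lambda_f$ on a space of valuations. We call $f$ \emph{ordered} if every local minimum of $\lambda_f$, strict or not, is a global minimum.

Our main result, Theorem~\ref{order}, says that every $f$ becomes ordered after adding a suitable element of the multiplier ideal $\cJ(\fa^{\xi_f})$. This changes neither the jumping number nor its support. Then, on every log resolution, each vertex outside the support has a neighbour of strictly smaller value. The dual graph is no longer a tree, but if the support is connected we obtain a spanning tree ordered exactly as in \cite{HJ1}. Theorem~\ref{criterion} is the resulting criterion for jumping numbers. It also shows that weak inequalities at a single vertex suffice to detect one. As an application, we extend Veys' conjecture from the log canonical threshold to all jumping numbers (Corollary~\ref{zeta}).

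Two stronger statements suggest themselves, and both are false. In view of the collapsing theorems of \cite{NX}, one may hope that for a suitable $f$ the dual complex retracts onto the minimum locus of $\lambda_f$. Example~\ref{circle} rules this out, together with the analogue of the fact that in \cite{HJ1} the support can be taken to be a chain. Since \cite{HJ1} holds in every characteristic, one may also hope to drop characteristic zero, at least for regular rings. Example~\ref{charp} shows that this fails in dimension three.

The construction in \cite{HJ1} moves through the tree one vertex at a time. We work instead one value of $\lambda_f$ at a time. The key step is Lemma~\ref{split}, which lets us remove all local minima of a given value at once. It rests on the injectivity theorem of Esnault--Viehweg, Ambro and Fujino. Its proof adapts the argument by which Ambro showed that the non-log canonical locus of a Calabi--Yau pair meets every log canonical centre \cite[Theorems 6.2 and 6.3]{A}. Izumi's theorem then shows that the process stops.

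\section{Preliminaries}

Except in Example~\ref{charp}, $(R,\fm)$ is the local ring of a closed point on a normal complex variety of dimension $n\ge2$, and $0\neq\fa\subset\fm$ is an ideal. We fix an effective $\mathbb Q$-divisor $\Delta$ on $\Spec R$ such that $K_R+\Delta$ is $\mathbb Q$-Cartier. If $R$ is $\mathbb Q$-Gorenstein, one may take $\Delta=0$. Nothing is assumed about the singularities of $(R,\Delta)$.

A \emph{log resolution} is a projective birational morphism $\pi\colon X\to\Spec R$ with $X$ regular and $\fa\cO_X=\cO_X(-D)$ invertible, together with a reduced simple normal crossing divisor $E=\sum E_\nu$ containing $\Supp D$, the exceptional locus and the strict transform of $\Supp\Delta$. We write
$$D=\sum d_\nu E_\nu,\qquad K=K_X-\pi^*(K_R+\Delta)=\sum k_\nu E_\nu,\qquad v_\nu=\ord_{E_\nu}.$$
The divisor on $X$ of a nonzero $f\in R$ is $\sum f_\nu E_\nu+G_f$, where $f_\nu=v_\nu(f)$ and $G_f\geq 0$. We say that $X$ \emph{resolves} $f$ if $G_f=0$.

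The \emph{dual graph} $\Gamma$ has the indices $\nu$ as vertices. Distinct vertices are adjacent, $\eta\sim\gamma$, if $E_\eta$ meets $E_\gamma$. For a set $S$ of vertices put $E_S=\sum_{\gamma\in S}E_\gamma$, and write $\eta\sim S$ if $\eta\notin S$ is adjacent to a vertex of $S$.

For $t\ge0$ the \emph{multiplier ideal} is
$$\cJ(\fa^t)=H^0(X,\cO_X(\lceil K-tD\rceil))\subset R.$$
It is independent of $X$, and the relative Kawamata--Viehweg theorem gives
\begin{equation}\label{vanishing}
H^1(X,\cO_X(\lceil K-tD\rceil))=0;
\end{equation}
see \cite[Chapter 9]{L}. For $t>0$ let $\cJ(\fa^{t-})$ denote $\cJ(\fa^{t-\epsilon})$ with $\epsilon>0$ small. Then $t$ is a \emph{jumping number} if $\cJ(\fa^{t-})\ne\cJ(\fa^t)$. A bounded interval contains only finitely many jumping numbers. We put $\cJ_0=\cJ(\fa^0)$. This ideal equals $R$ when $(R,\Delta)$ is Kawamata log terminal.

We next recall some facts about valuations from \cite[Sections 3--5]{JM}. A \emph{stratum} is an irreducible component $W$ of an intersection $\bigcap_{\nu\in I}E_\nu$. Each $\alpha\in\mathbb R_{\ge0}^I$ defines a valuation $v_{W,\alpha}$ which is monomial at the generic point of $W$ and has $v_{W,\alpha}(E_\nu)=\alpha_\nu$. We call these valuations \emph{monomial on $X$}. For $0\ne h\in R$, the function $\alpha\mapsto v_{W,\alpha}(h)$ is a minimum of finitely many linear forms with nonnegative coefficients. A valuation is \emph{quasi-monomial} if it is monomial on some log resolution $X$. It is then monomial on every log resolution $X'$ over $X$ whose divisor $E'$ contains the preimage of $E$. We regard its centre $c_X(v)$ on any log resolution as an irreducible closed set.

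The log discrepancy $A_X$ of the regular scheme $X$ satisfies $A_X(v)\ge v(E)$, with equality if and only if $v$ is monomial on $X$ \cite[Lemma 5.3 and Corollary 5.4]{JM}. The log discrepancy of $(R,\Delta)$ is $A(v)=A_X(v)+v(K)$, which does not depend on $X$. For $0\neq f\in R$ and $t\in\mathbb R$ we thus have
\begin{equation}\label{basic}
\begin{split}
A(v)+v(f)-tv(\fa)={}&\bigl(A_X(v)-v(E)\bigr)+v(G_f)\\
&+\sum_\nu(f_\nu+k_\nu+1-td_\nu)\,v(E_\nu).
\end{split}
\end{equation}
The first two terms on the right are nonnegative, and $v(E_\nu)>0$ if and only if $c_X(v)\subset E_\nu$.

Let $\cV$ be the set of quasi-monomial valuations with $v(\fa)=1$, with the topology of pointwise convergence. For a stratum $W$ of $\Supp D$, the valuations $v_{W,\alpha}\in\cV$ form a simplex with vertices $v_\nu/d_\nu$, $\nu\in I$. The union of these simplices is the \emph{dual complex} $\Sk(X)\subset\cV$.

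\begin{notation}
For an integer $a$ put $\lambda(a,\nu)=(a+k_\nu+1)/d_\nu$. When $d_\nu=0$, this means $+\infty$ if the numerator is positive and $-\infty$ otherwise. For $0\ne f\in\cJ_0$ define the \emph{weight function} (compare \cite{MN})
$$\lambda_f\colon\cV\to\mathbb R,\qquad\lambda_f(v)=A(v)+v(f),$$
so that $\lambda_f(v_\nu/d_\nu)=\lambda(f_\nu,\nu)$ when $d_\nu>0$. We put $\lambda_0=+\infty$ and
$$\xi_f=\inf\lambda_f,\qquad M_f=\{v\mid\lambda_f(v)=\xi_f\},\qquad S_f=\{\nu\mid\lambda(f_\nu,\nu)=\xi_f\}.$$
A point $v\in\cV$ is a \emph{local minimum} of $\lambda_f$ if $\lambda_f\ge\lambda_f(v)$ on a neighbourhood of $v$. We call $f$ \emph{ordered} if all local minima of $\lambda_f$ lie in $M_f$.
\end{notation}

The following proposition is standard.

\begin{proposition}\label{param}
Let $0\ne f\in\cJ_0$ and let $X$ be a log resolution.
\begin{itemize}
\item[a)] We have $\xi_f=\min_\nu\lambda(f_\nu,\nu)>0$, and $f\in\cJ(\fa^t)$ if and only if $t<\xi_f$. Hence the jumping numbers are exactly the numbers $\xi_f$.
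\item[b)] The set $M_f$ is the union of those simplices of $\Sk(X)$ whose vertices lie in $S_f$ and whose stratum is not contained in $\Supp G_f$. In particular, if $M_f$ is connected, then so is $S_f$.
\end{itemize}
\end{proposition}

\begin{proof}
The condition $f\in\cJ(\fa^t)$ means that $f_\nu+k_\nu+1>td_\nu$ for all $\nu$. Now take $t=\min_\nu\lambda(f_\nu,\nu)$ in \eqref{basic}. All terms on the right are nonnegative. They all vanish exactly when $v$ is monomial on $X$, $v(G_f)=0$, and $v(E_\nu)=0$ for $\nu\notin S_f$.
\end{proof}

We need two deeper results. The first is Fujino's relative version \cite[Theorem 6.1]{F} of Ambro's injectivity theorem \cite[Theorem 2.3]{A}.

\begin{theorem}\label{inj}
Let $\rho\colon Y\to U$ be a proper morphism of complex varieties with $Y$ smooth. Let $\Theta$ be an $\mathbb R$-divisor on $Y$ with simple normal crossing support and coefficients in $[0,1]$. Let $L$ and $Z\ge0$ be integral divisors with $L\sim_{\mathbb R}K_Y+\Theta$ and $\Supp Z\subset\Supp\Theta$. Then $R^q\rho_*\cO_Y(L)\to R^q\rho_*\cO_Y(L+Z)$ is injective for all $q$.
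\end{theorem}

The second is the theorem of Izumi and Rees; see \cite{HS}. It applies to $R$ because an excellent normal local ring is analytically irreducible.

\begin{theorem}\label{izumi}
If $v$ and $w$ are divisorial valuations centred at $\fm$, then there is a constant $c$ such that $v(h)\le c\,w(h)$ for all nonzero $h\in R$.
\end{theorem}

\section{Local minima of the weight function}

Consider $\fa=(xy)$ and $f=x^3+xy+y^3$ in the plane. On the monomial valuation with $v(x)=s$ and $v(y)=1-s$, the function $\lambda_f$ takes the value $1+\min\{3s,1,3-3s\}$. So $\xi_f=1$, but there is a plateau of value $2$. It disappears when we subtract $xy\in\cJ(\fa^{2-})$ from $f$. In this section we show that every local minimum can be removed in this way, without creating new ones of the same or a smaller value.

\begin{lemma}\label{split}
Let $0\ne f\in\cJ_0$ and $t>0$. Let $T$ be a proper closed subset of a log resolution $X$ such that $\lambda(f_\nu,\nu)\ge t$ whenever $E_\nu$ meets $T$. Then there exists $g\in\cJ(\fa^{t-})$ such that for all $v\in\cV$:
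\begin{itemize}
\item[1)] if $\lambda_g(v)=t$, then $\lambda_f(v)\le t$;
\item[2)] if $c_X(v)\subset T$, then $\lambda_{f-g}(v)>t$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{basic}, $A(v)+v(f)\ge tv(\fa)$ for every quasi-monomial $v$ whose centre meets $T$. So the hypothesis persists when we replace $X$ by a higher log resolution and $T$ by its preimage. We may therefore assume that $X$ resolves $f$ and that $T$ is a union of components of $E$.

Write $B=tD-K-\dv(f)=\sum b_\nu E_\nu$. By hypothesis, the components with $b_\nu>1$ are disjoint from $T$. Let $\theta_\nu$ be the number congruent to $b_\nu$ modulo $\mathbb Z$ with
$$\theta_\nu\in(0,1]\ \text{ if } b_\nu\ge1\text{ and }E_\nu\not\subset T,\qquad\theta_\nu\in[0,1)\ \text{ otherwise}.$$
Put $\Theta=\sum\theta_\nu E_\nu$ and define integral divisors
$$L=\Theta-B,\qquad Z=\sum_{b_\nu>1}(b_\nu-\theta_\nu)E_\nu,\qquad C=\sum_{b_\nu=1,\ E_\nu\subset T}E_\nu.$$
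Then $Z$ is effective, supported in $\Supp\Theta$, and disjoint from $T$, hence from $C$. The divisor $L+Z+C$ is effective, since its coefficient at $E_\nu$ is $0$ if $b_\nu\ge1$ and $-\lfloor b_\nu\rfloor$ if $b_\nu<1$.

As $R$ is local, $K_R+\Delta\sim_{\mathbb Q}0$, and so $L\sim_{\mathbb R}K_X+\Theta-tD$. The sheaf $\cO_X(-D)$ is globally generated. Choose an integer $m>t$ and a general $H\in|-mD|$. By Bertini's theorem $H+E$ is a reduced simple normal crossing divisor, and $L\sim_{\mathbb R}K_X+\Theta+\frac tmH$. Spread these data out over an affine variety having $R$ as a local ring, apply Theorem~\ref{inj}, and localize. We find that $H^1(X,\cO_X(L))\to H^1(X,\cO_X(L+Z))$ is injective. Consequently
$$H^0(X,\cO_X(L+Z))\longrightarrow H^0(Z,\cO_Z(L+Z))$$
is surjective.

The rational function $1$ is a section of $\cO_X(L+Z)$ outside $C$, and in particular near $Z$. Lift its restriction to $Z$ to a global section $u$ of $\cO_X(L+Z)$; if $Z=0$, take $u=0$. Near $Z$, the function $1-u$ is a section of $\cO_X(L)$. Outside $Z$, both $1$ and $u$ are sections of $\cO_X(L+C)$. Thus $1-u$ is a global section of $\cO_X(L+C)$. Set $g=(1-u)f$. Then $f-g=uf$, and
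\begin{align}
\dv(g)&\ge tD-K-\Theta-C,\label{g}\\
\dv(f-g)&\ge tD-K-\Theta-Z.\label{fg}
\end{align}
If $g$ or $f-g$ is zero, the assertions about that function are trivial.

The coefficients of $\Theta+C$ are at most $1$, and they are less than $1$ where $b_\nu<1$. So \eqref{g} gives
$$g_\nu+k_\nu+1\ge td_\nu,\quad\text{with strict inequality if }b_\nu<1.$$
If $d_\nu=0$, then $b_\nu<1$ because $f\in\cJ_0$. Since $g$ has no poles outside $E$, we conclude that $g\in\cJ(\fa^{t-})$.

Suppose that $\lambda_g(v)=t$. Formula \eqref{basic} for $g$ shows that $v$ is monomial on $X$ and that $v(E_\nu)=0$ whenever $b_\nu<1$. The same formula for $f$ now gives
$$\lambda_f(v)-t=\sum_\nu(1-b_\nu)v(E_\nu)\le0.$$
This proves 1).

Finally, let $c_X(v)\subset T$. A component $E_\nu$ with $v(E_\nu)>0$ meets $T$, so it does not occur in $Z$. By \eqref{fg} it satisfies
$$v_\nu(f-g)+k_\nu+1-td_\nu\ge1-\theta_\nu\ge0.$$
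At least one such component lies in $T$, and for it $\theta_\nu<1$. Hence 2) follows from \eqref{basic}.
\end{proof}

\begin{lemma}\label{segment}
Suppose that $X$ resolves $f\in\cJ_0$ and that $v\in\cV$ is monomial on $X$. If $E_\eta$ meets $c_X(v)$ and $\lambda(f_\eta,\eta)<\lambda_f(v)$, then there is a path in $\cV$ from $v$ to $v_\eta/d_\eta$ along which $\lambda_f$ decreases strictly.
\end{lemma}

\begin{proof}
We have $d_\eta>0$ because $\lambda(f_\eta,\eta)<+\infty$. Let $W$ be a component of $c_X(v)\cap E_\eta$. It is a stratum, and both valuations have the form $v_{W,\alpha}$. Join the two vectors $\alpha$ by a segment. The values of $v_{W,\alpha}$ on $\fa$ and on $f$, and its log discrepancy, are linear in $\alpha$.
\end{proof}

We can now describe local minima both combinatorially and algebraically.

\begin{proposition}\label{local}
Let $0\ne f\in\cJ_0$, $v\in\cV$ and $t=\lambda_f(v)$. The following are equivalent:
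\begin{itemize}
\item[a)] $v$ is a local minimum of $\lambda_f$;
\item[b)] on some log resolution $X$ we have $\lambda(f_\nu,\nu)\ge t$ whenever $E_\nu$ meets $c_X(v)$;
\item[c)] there exists $g\in\cJ(\fa^{t-})$ with $v(f-g)>v(f)$.
\end{itemize}
If they hold, then $t$ is a jumping number, $v\in\Sk(X)$ for every log resolution $X$, and b) holds on every $X$ that resolves $f$.
\end{proposition}

\begin{proof}
Assume a). By Lemma~\ref{segment}, b) holds on every $X$ which resolves $f$ and on which $v$ is monomial, and such an $X$ exists. Next, b) implies c) by Lemma~\ref{split} with $T=c_X(v)$.

Assume c). The set $\{w\in\cV\mid w(f-g)>w(f)\}$ is an open neighbourhood of $v$. On it $w(f)=w(g)$, and so $\lambda_f=\lambda_g\ge t$. This proves a). It also shows that $\xi_g=t$ and $v\in M_g$. By Proposition~\ref{param}, $t$ is a jumping number and $v\in\Sk(X)$ for every $X$. In particular $v$ is monomial on every $X$, and the last assertion follows from the first paragraph.
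\end{proof}

\begin{lemma}\label{step}
Let $0\ne f\in\cJ_0$ and $t>\xi_f$. There exists $g\in\cJ(\fa^{t-})$ with the following property: if $v$ is a local minimum of $\lambda_{f-g}$ of value $s\le t$, then $s<t$ and $v$ is a local minimum of $\lambda_f$ of value $s$.
\end{lemma}

\begin{proof}
Let $X$ resolve $f$, and let $T$ be the union of the centres of all local minima of $\lambda_f$ of value $t$. By Proposition~\ref{local}, $T$ is a finite union of strata and satisfies the hypothesis of Lemma~\ref{split}. Take $g$ from that lemma. Note that $g\neq f$, because $t>\xi_f$.

Let $v$ and $s$ be as in the statement. We claim that $\lambda_f(v)=s$. If $\lambda_g(v)>s$, then $v(g)>v(f-g)$ and the claim is clear. Otherwise $\lambda_g(v)=s=t$. Then $\lambda_f(v)\ge t$ because $f=(f-g)+g$, while $\lambda_f(v)\le t$ by Lemma~\ref{split}~1). This proves the claim.

By Proposition~\ref{local} there is $g'\in\cJ(\fa^{s-})$ with
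$$v(f-g-g')>v(f-g)=v(f).$$
Since $g+g'\in\cJ(\fa^{s-})$, the same proposition shows that $v$ is a local minimum of $\lambda_f$. If $s=t$, then $c_X(v)\subset T$, and Lemma~\ref{split}~2) gives $\lambda_{f-g}(v)>t$, a contradiction.
\end{proof}

\section{Main results}

Two more lemmas are needed. The first produces a function from data around a set of vertices. It is the lifting argument used for contributing divisors in \cite{ST}, \cite[Proposition 4.1]{T} and \cite{BD}.

\begin{lemma}\label{lift}
Let $\xi>0$, and let $S$ be a nonempty set of vertices such that $d_\gamma>0$ and $\xi d_\gamma-k_\gamma\in\mathbb Z$ for $\gamma\in S$. Put $L_S=\lceil K-\xi D\rceil+E_S$. Let $s$ be a section of $\cO_{E_S}(L_S)$ that does not vanish identically on any component of $E_S$. Then there is a nonzero $f\in\cJ_0$ with $\xi_f=\xi$ and $S_f=S$. Moreover, $M_f$ is the union of the simplices of those strata of $E_S$ on which $s$ does not vanish identically.
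\end{lemma}

\begin{proof}
By \eqref{vanishing}, $s$ lifts to $f\in H^0(X,\cO_X(L_S))$. For $\gamma\in S$ we get $f_\gamma=\xi d_\gamma-k_\gamma-1$. For $\nu\notin S$ we get $f_\nu\ge\lfloor\xi d_\nu-k_\nu\rfloor>\xi d_\nu-k_\nu-1$. This proves the first assertion. Near the generic point of a stratum of $E_S$, the zero divisor of $f$ as a section of $\cO_X(L_S)$ is $G_f$. So the second assertion follows from Proposition~\ref{param}~b).
\end{proof}

\begin{lemma}\label{bound}
Let $w$ be a divisorial valuation centred at $\fm$. There are constants $c_1,c_2$ such that $\lambda_f(v)\le c_1+c_2w(f)$ for all $0\ne f\in\cJ_0$ and all local minima $v$ of $\lambda_f$.
\end{lemma}

\begin{proof}
Fix a log resolution $X$. By Proposition~\ref{local} all the valuations in question lie in $\Sk(X)$, where $A$ is bounded. Choose a closed point $x_W$ on each of the finitely many strata $W$. It lies over $\fm$ because $\pi$ is proper. If $v=v_{W,\alpha}$ belongs to the simplex of $W$, then $\sum\alpha_\nu d_\nu=1$, so that all $\alpha_\nu\le1$. Therefore
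$$v(f)\le\ord_W(f)\le\ord_{x_W}(f),$$
where the orders are taken on $X$. Now apply Theorem~\ref{izumi} to each $\ord_{x_W}$ and $w$.
\end{proof}

\begin{theorem}\label{order}
Let $0\ne h\in\cJ_0$ and $\xi=\xi_h$. Then there is an ordered element $f\equiv h\pmod{\cJ(\fa^\xi)}$. It satisfies $\xi_f=\xi$ and $M_f=M_h$, and has the following properties.
\begin{itemize}
\item[1)] On every log resolution, each vertex $\gamma\notin S_f$ has a neighbour $\eta$ with $\lambda(f_\eta,\eta)<\lambda(f_\gamma,\gamma)$.
\item[2)] On every log resolution on which $S_f$ is connected, $\Gamma$ has a spanning tree in which $S_f$ spans a subtree and $\lambda(f_\nu,\nu)$ increases strictly along each path leading away from $S_f$.
\item[3)] Every point of $\cV\setminus M_f$ is joined to $M_f$ by a path along which $\lambda_f$ decreases strictly.
\end{itemize}
\end{theorem}

\begin{proof}
Adding an element of $\cJ(\fa^\xi)$ to $h$ changes neither $\xi_h$ nor $M_h$. Put $h^{(0)}=h$, and suppose that $h^{(i)}\equiv h$ has been defined and is not ordered. The values of the local minima of its weight function are jumping numbers, so there is a smallest one $t_i$ exceeding $\xi$. Apply Lemma~\ref{step} to $h^{(i)}$ and $t_i$ to get $g^{(i)}\in\cJ(\fa^{t_i-})\subset\cJ(\fa^\xi)$, and put $h^{(i+1)}=h^{(i)}-g^{(i)}$. Then $\lambda_{h^{(i+1)}}$ has no local minimum with value in $(\xi,t_i]$.

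Suppose that the process never stops. Then $t_0<t_1<\cdots$ are jumping numbers, so $t_i\to\infty$.

We choose a divisorial $w\in\cV$ centred at $\fm$ with $\lambda_h(w)<t_0$, as follows. Let $X$ resolve $h$, let $\gamma\in S_h$, and let $x\in E_\gamma$ be a closed point. Take regular parameters $z_1,\dots,z_n$ at $x$ such that $z_1$ defines $E_\gamma$ and every component of $E$ through $x$ is defined by some $z_j$. The monomial valuation $w_m$ with weights $(m,1,\dots,1)$ satisfies
$$A(w_m)+w_m(h)=m(h_\gamma+k_\gamma+1)+O(1),\qquad w_m(\fa)=md_\gamma+O(1).$$
The quotient tends to $\xi<t_0$, so $w=w_m/w_m(\fa)$ works for large integers $m$.

Now $\lambda_{g^{(i)}}(w)\ge t_i>\lambda_h(w)$, that is, $w(g^{(i)})>w(h)$ for all $i$. Hence $w(h^{(i)})=w(h)$ for all $i$, and the $t_i$ are bounded by Lemma~\ref{bound}. This contradiction shows that some $f=h^{(i)}$ is ordered.

To prove 1), let $\gamma\notin S_f$. If $d_\gamma>0$, then $v_\gamma/d_\gamma$ is not a local minimum, and Proposition~\ref{local} provides $\eta$. If $d_\gamma=0$, then $\lambda(f_\gamma,\gamma)=+\infty$. But $E_\gamma$ meets the closed fibre, which lies in $\Supp D$, so $\gamma$ has a neighbour of finite value.

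For 2), take a spanning tree of $S_f$ and join every other vertex to one neighbour as in 1). Following these edges always leads to $S_f$. The resulting graph is thus connected, and it has one edge fewer than it has vertices. It is the required tree.

For 3), choose $X$ resolving $f$ on which the given valuation is monomial. Condition b) of Proposition~\ref{local} fails, so Lemma~\ref{segment} leads down to a vertex of $\Sk(X)$. Repeating this, we reach $M_f$ after finitely many steps.
\end{proof}

We come to the criterion for jumping numbers.

\begin{theorem}\label{criterion}
Fix a log resolution $X$. For $\xi>0$ the following are equivalent.
\begin{itemize}
\item[a)] $\xi$ is a jumping number of $\fa$.
\item[b)] There are a nonempty connected set of vertices $S$ and nonnegative integers $a_\eta$, for $\eta\in S$ and $\eta\sim S$, such that
\begin{itemize}
\item[i)] $\lambda(a_\eta,\eta)>\xi=\lambda(a_\gamma,\gamma)$ for all $\gamma\in S$ and $\eta\sim S$;
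\item[ii)] $\cO_{E_S}(-\sum a_\eta E_\eta)$ has a section that does not vanish identically on any component of $E_S$.
\end{itemize}
\item[c)] There are a nonzero $f\in\cJ_0$ and a vertex $\gamma$ such that
$$\xi=\lambda(f_\gamma,\gamma)\le\lambda(f_\eta,\eta)\quad\text{for all }\eta\sim\gamma.$$
\item[d)] $\xi=\xi_f$ for an ordered $f$ such that $M_f$ is connected.
\end{itemize}
For every $S$ as in b) there is an ordered $f$ with $\xi_f=\xi$ and $S_f=S$. An element $f$ as in d) gives an ordered spanning tree, in the sense of Theorem~\ref{order}~2), on every log resolution.
\end{theorem}

\begin{proof}
Assume a), and write $\xi=\xi_f$. Any $\gamma\in S_f$ gives c). For b), take a connected component $S$ of $S_f$, the integers $a_\eta=f_\eta$, and the section defined by $f$. Conversely, c) implies a) by Proposition~\ref{local} applied to $v_\gamma/d_\gamma$, and d) implies a) by Proposition~\ref{param}.

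Assume b). By i), the coefficient of $L_S$ equals $-a_\gamma$ at $\gamma\in S$ and is at least $-a_\eta$ at $\eta\sim S$. Near $E_S$ the divisor $L_S+\sum a_\eta E_\eta$ is therefore effective and contains no component of $E_S$. So the section in ii) gives a section as in Lemma~\ref{lift}. That lemma and Theorem~\ref{order} yield an ordered $f$ with $\xi_f=\xi$ and $S_f=S$. In particular a) holds.

It remains to deduce d) from a). Neither statement involves $X$, so we may write $\xi=\xi_h$ and assume that $X$ resolves $h$. Let $S$ be a connected component of $S_h$. Near $E_S$, the function $h$ is a section of $\cO_X(L_S)$, and it generates this sheaf at the generic point of every stratum of $E_S$. Lemma~\ref{lift} gives $h'$ with $\xi_{h'}=\xi$ such that $M_{h'}$ consists of all simplices with vertices in $S$. This set is connected, and we apply Theorem~\ref{order} to $h'$.

The last assertion follows from Proposition~\ref{param}~b), since the proof of Theorem~\ref{order}~2) applies to every ordered element.
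\end{proof}

\begin{remark}
Let $R$ be regular of dimension two, let $\Delta=0$, let $\fa$ have finite colength, and let $X$ be the minimal log resolution. Then $E_S$ is a tree of projective lines. Condition ii) says that the degree on each of them is nonnegative, that is, $-E_\gamma^2\,a_\gamma\ge\sum_{\eta\sim\gamma}a_\eta$. This is condition ii$'$) of \cite[Theorem 4.3]{HJ1}, and $\sum f_\nu E_\nu$ is an antinef divisor ordering the tree $\Gamma$. For c) in this case, compare the discussion of local minima in \cite[Section 2]{HJ2}. Up to normalization, $\cV$ is now the quasi-monomial part of the valuative tree of Favre and Jonsson \cite{FJ}. Thus Theorem~\ref{order}~3) expresses the ordered structure in their language, as was asked for in \cite{HJ1}.
\end{remark}

For the first jumping number no correction is needed.

\begin{corollary}\label{unit}
If $(R,\Delta)$ is Kawamata log terminal, then $1\in R$ is ordered.
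\end{corollary}

\begin{proof}
Here $\xi_1=\lct(\fa)$. If $t>\lct(\fa)$, then every $g\in\cJ(\fa^{t-})$ lies in $\fm$, so $v(1-g)=0$ for all $v\in\cV$. By Proposition~\ref{local} there is no local minimum of value $t$.
\end{proof}

Suppose now that $R$ is regular and $\Delta=0$, and let $X$ resolve $f$. The topological zeta function of $\fa$ and the form $f\,dx_1\wedge\dots\wedge dx_n$ is
$$Z(\fa,f;s)=\sum_I\chi\bigl(E_I^\circ\cap\pi^{-1}(\fm)\bigr)\prod_{\nu\in I}\frac1{d_\nu s+f_\nu+k_\nu+1},$$
where $E_I^\circ$ is the set of points lying on exactly the $E_\nu$ with $\nu\in I$; compare \cite{V2}. Its poles have order at most $n$.

\begin{corollary}\label{zeta}
If $-t$ is a pole of order $n$ of $Z(\fa,f;s)$, then $t$ is a jumping number of $\fa$. If $f$ is ordered, then $t=\xi_f$. In particular, every jumping number $\xi$ equals $\xi_f$ for some $f$ such that $-\xi$ is the only possible pole of order $n$ of $Z(\fa,f;s)$.
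\end{corollary}

\begin{proof}
Such a pole requires $n$ components through one point, all with $\lambda(f_\nu,\nu)=t$. No other component passes through this point. By Proposition~\ref{local}, the interior points of the corresponding simplex are local minima of value $t$. This gives the first two assertions, and the third follows from Theorem~\ref{criterion}.
\end{proof}

\begin{remark}
For principal $\fa$ and $f=1$, Corollaries~\ref{unit} and~\ref{zeta} give back Veys' conjecture for the topological zeta function, proved in \cite{NX}. For general $f$ there can be several poles of order $n$, already when $n=2$ \cite{AG}.
\end{remark}

The next example shows that the paths of Theorem~\ref{order}~3) cannot always be assembled into a retraction, however $f$ is chosen.

\begin{example}\label{circle}
Let $R=\mathbb C[x,y,z]_{(x,y,z)}$, $\Delta=0$, and
$$\fa=(h,x^6,y^4,z^{12}),\qquad h=y^2+xyz-x^3.$$
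We claim that $13/12$ is a jumping number, and that $M_f$ is a circle for \emph{every} $f$ with $\xi_f=13/12$.

The initial form of $h$ for the weights $(4,6,1)$ is $xyz$, so $\lct(h)=1$ by semicontinuity. Hence every $v\in\cV$ satisfies
$$A(v)\ge v(h)\ge1,\qquad v(x)\ge\tfrac16,\qquad v(y)\ge\tfrac14,\qquad v(z)\ge\tfrac1{12}.$$
The monomial valuation with weights $(\frac13,\frac12,\frac16)$ shows that $\xi_f=1$ for units $f$. Moreover $\lambda_g\ge7/6$ for $g\in(x,y,z^2)$, and $\lambda_z\ge13/12$. So $\xi_f=13/12$ forces $f=cz+g$ with $c\in\mathbb C^*$ and $g\in(x,y,z^2)$. For such $f$, the functions $\lambda_f$ and $\lambda_z$ take the value $13/12$ on the same set, namely where
$$A(v)=v(h)=1,\qquad v(z)=\tfrac1{12}.$$

These valuations have a centre on the affine space with coordinates $x'=x/z^2$, $y'=y/z^3$ and $z$. Its log discrepancy $A'$ satisfies $A(v)=A'(v)+5v(z)$, and $h=z^6h'$ with $h'=y'^2+x'y'-x'^3$. The conditions become
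$$v(z)=\tfrac1{12},\qquad v(h')=\tfrac12,\qquad A'(v)=v(zh'),$$
and every quasi-monomial valuation on this chart which satisfies them lies in $\cV$.

The plane curve $h'=0$ is an irreducible cubic whose only singularity is a node. Blow up the line $x'=y'=0$. Let $F$ be the exceptional divisor, and let $P$ and $H$ be the strict transforms of $z=0$ and $h'=0$. Then $P+H+F$ has simple normal crossings and is the log pullback of $\dv(zh')$. Our conditions say that $v$ is monomial for this divisor, with $v(P)=1/12$ and $v(H)+2v(F)=1/2$. The curves $P\cap H$ and $P\cap F$ are irreducible and meet in two points. We obtain two segments with the same endpoints, which proves the claim.

Now let $X$ be a log resolution that is an isomorphism away from $\fm$. The homotopy type of $\Sk(X)$ is that of the dual complex of the blowup of $\fm$ \cite{S}, so $\Sk(X)$ is contractible. It therefore does not retract onto $M_f$.
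\end{example}

Finally, we show that Theorem~\ref{order} and part d) of Theorem~\ref{criterion} fail in positive characteristic.

\begin{example}\label{charp}
Let $k$ be algebraically closed of characteristic $p\ge11$. Let $R=k[x,y,z]_{(x,y,z)}$, $\Delta=0$, and
$$\fa=(\varphi,\psi),\qquad\varphi=z^2-x^9-y^6,\qquad\psi=x^p+y^{p-3}z.$$
Log resolutions exist by \cite{C}, and $\xi_f$ is still the minimum of $(A(v)+v(f))/v(\fa)$ over divisorial valuations $v$. We claim that $\xi=1+\frac1{2p}$ is a jumping number, and that property 1) of Theorem~\ref{order} fails for \emph{every} $f$ with $\xi_f=\xi$.

If $g_1,g_2,g_3$ have Jacobian determinant $J\ne0$, then
\begin{equation}\label{jac}
A(v)\ge v(g_1g_2g_3)-v(J),
\end{equation}
because $dg_1\wedge dg_2\wedge dg_3/(g_1g_2g_3)$ has at most a simple pole along any divisor. Put $a=v(x)$, $b=v(y)$, $c=v(z)$ and $e=\max\{v(\psi)-pa,0\}$. We claim that $A(v)-v(\varphi)$ is at least each of
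\begin{equation}\label{three}
a+b-c,\qquad a-5b+c,\qquad-8a+b+c+e.
\end{equation}
The first two bounds are \eqref{jac} for $(\varphi,x,y)$ and $(\varphi,x,z)$. If $e=0$, the third is \eqref{jac} for $(\varphi,y,z)$. If $e>0$, then $pa=(p-3)b+c$, and we use $(\varphi,\psi,y)$, whose Jacobian is $\pm9x^8y^{p-3}$.

Averaging \eqref{three} with weights $(\frac12,\frac13,\frac16)$ gives
$$A(v)+v(xy)\ge v(\varphi)+\frac a2+\frac e6\ge v(\varphi)+\frac{v(\psi)}{2p}.$$
The weights $(\frac12,\frac16,\frac13)$, $(\frac12,\frac9{20},\frac1{20})$ and $(\frac{19}{20},0,\frac1{20})$ give, for $g=x^3$, $y^2$ and $z$ respectively,
$$A(v)+v(g)\ge v(\varphi)+\frac{11a+e}{20}\ge v(\varphi)+\frac{11\,v(\psi)}{20p}.$$
This also holds for $g=x^2y$, since $2v(x^2y)\ge v(x^3)+v(y^2)$. Thus $\xi_{xy}\ge\xi$, and $\xi_g>\xi$ for all nonzero $g\in(x^3,x^2y,y^2,z)$.

Consider the weighted blowup with weights $(2,3,9)$. Let $v_0$ be the valuation which is monomial with weight $1$ on the exceptional divisor and weight $2p-18$ on the strict transform of $\varphi=0$. Then $A(v_0)=2p-4$ and $v_0(\fa)=2p$. On the monomials $1,x,y,x^2,xy$ it takes the distinct values $0,2,3,4,5$. It follows that $\xi_{xy}=\xi$, and that every $f$ with $\xi_f=\xi$ has the form
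$$f=\alpha xy+\beta y^2+r,\qquad\alpha\in k^*,\quad\beta\in k,\quad r\in(x,y)^3+(z).$$

Fix such an $f$ and choose $\epsilon=\pm1$ with $\alpha\epsilon+\beta\ne0$. On the chart with coordinates $x$, $s=y/x$ and $z'=z/x^3$, let $P$ be the point $(0,\epsilon,-1)$. At $P$ the function $f/x^2$ is a unit, and
$$x,\qquad\sigma=1-s^2,\qquad\varphi'=\varphi/x^6=z'^2-x^3-s^6$$
are regular parameters. Put $q=\sigma^p-s^{2p-6}x^3$. Then
$$(1-s^{p-3}z')\,\psi=x^p(q-s^{2p-6}\varphi'),$$
and the first factor is a unit at $P$. So $\fa\cO_P=(x^6\varphi',x^pq)$.

Let $v$ be a divisorial valuation whose centre on the chart contains $P$, and let $A'(v)=A(v)-4v(x)$ be its log discrepancy there. Inequality \eqref{jac} on the chart, for $(\varphi',\sigma,x)$ and $(\varphi',\sigma,q)$, gives
$$A'(v)\ge v(\varphi')+v(x)+v(\sigma)+\max\{0,\,v(q)-3v(x)\}.$$
If $v(q)>pv(\sigma)$, then $pv(\sigma)=3v(x)$. In either case we obtain $A'(v)\ge v(\varphi')+v(x)+v(q)/p$. Therefore
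$$A(v)+v(f)=A'(v)+6v(x)\ge v(x^6\varphi')+\frac{v(x^pq)}p\ge\Bigl(1+\frac1p\Bigr)v(\fa).$$
Equality holds for the valuation which is monomial in $x,\sigma,\varphi'$ with weights $(p,1,p^2-5p)$.

Our chart is an open subset of the blowup of $(x,y)\cdot(x^3,y^3,z)$. Take a log resolution which dominates this blowup and on which the last valuation is given by a divisor $E_\gamma$. Since $E_\gamma$ maps to $P$, the image of every adjacent divisor contains $P$. Hence
$$\lambda(f_\eta,\eta)\ge\lambda(f_\gamma,\gamma)=1+\frac1p>\xi\quad\text{for all }\eta\sim\gamma,$$
as claimed.
\end{example}

\end{document}
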